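# Global Solvability for the 3D Incompressible Hookean Viscoelastic Fluids with a Free Boundary and Arbitrarily Large Initial Velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang–Jiang showed that strong elasticity keeps the free boundary of a two-dimensional incompressible Hookean viscoelastic fluid regular. Jiang–Zhao left open whether this is true in three dimensions. We prove that it is. For every initial velocity, the free-boundary problem has a unique global strong solution, which decays exponentially, once the elasticity coefficient $\kappa$ exceeds an explicit function of the data. The layer may be horizontally infinite, or periodic with respect to any lattice, and gravity may have either sign. The same holds for a fluid filling any smooth bounded container. We also show that the nonlinear interactions vanish as $\kappa\to\infty$ in the infinite layer, but persist in certain periodic layers. The main step is to prove that, after averaging along fast elastic waves, the cubic terms of the three-dimensional problem obey the *two-dimensional* Gagliardo–Nirenberg inequality.

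**Keywords:** Incompressible viscoelastic fluids; free boundary; large initial velocity; Rayleigh waves; resonances; exponential decay.

## 1. Introduction

An incompressible Hookean viscoelastic fluid is governed by
$$
v_t+v\cdot\nabla v=\operatorname{div}\mathcal S-g\mathbf e^3,\qquad U_t+v\cdot\nabla U=\nabla v\,U,\qquad \operatorname{div}v=0, \tag{1.1}
$$
where
$$\mathcal S=-\mathsf P\,\mathbb I+\mathbb Dv+\kappa(UU^\top-\mathbb I),\qquad \mathbb Dv=\nabla v+\nabla v^\top .$$
Here $v$, $\mathsf P$ and $U$ are the velocity, the pressure and the deformation tensor. The constant $\kappa>0$ is the elasticity coefficient and $g\in\mathbb R$ is the gravitational constant. The density and the viscosity are normalized to one.

Global solutions near the rest state were constructed in [7, 20, 22] without boundaries and in [23] in bounded domains. Data of small energy with discontinuities or large oscillations are treated in [12, 25]. For the free-boundary problem with surface tension, see [21] for local solutions and [26] for small global solutions. Large data can produce singularities: the free boundary may touch itself in finite time, both in Newtonian fluids [4] and in viscoelastic fluids [9].

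A large elasticity coefficient stabilizes the flow. It inhibits the Rayleigh–Taylor instability for small perturbations [16]. On the torus $\mathbb T^3$, Jiang–Jiang [14] proved that any given initial velocity yields a global solution when $\kappa$ is large enough. They later obtained an analogous theorem for a *two-dimensional* layer with a free boundary [15]; we rely on the account of that work in [17]. Jiang–Zhao [17] treated two three-dimensional *compressible* layers with equal elasticity coefficients. They pointed out that the 3D incompressible free-boundary problem is open, because of obstacles created by the pressure and the boundary.

The obstacle can be seen from the orders of magnitude. A velocity of size one produces a displacement of size $\kappa^{-1/2}$. In [14, 17] every nonlinear term then carries a negative power of $\kappa$. In an incompressible fluid with a boundary, however, the pressure has size $\kappa^{1/2}$. Its product with the displacement gradient has size one, and is as strong as the convection term of the 3D Navier–Stokes equations with large data.

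In this paper we solve the 3D problem for infinite and periodic layers, and also for arbitrary smooth containers (Theorem 2.1). To our knowledge, no result for arbitrary initial velocities was known in any of these settings. We then show that the terms of size one disappear in the limit $\kappa\to\infty$ in the infinite layer, but can survive in a periodic layer (Theorem 2.2).

Our strategy is inspired by the theory of rapidly rotating fluids. Babin–Mahalov–Nicolaenko [2] obtained global regularity on tori from the sparseness of resonances, and Chemin–Desjardins–Gallagher–Grenier [6] obtained it in the whole space from dispersion; see also [24]. Here the cubic terms are generated at the boundary, and the dangerous waves are Rayleigh surface waves, whose collinear resonances are well known in nonlinear elasticity [1]. For containers we use the multiplier method for hidden regularity [19, 5].

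## 2. Main results

### 2.1. The model

The fluid at rest occupies one of the following domains $\Omega$:

- **(I)** the infinite layer $\mathbb M\times(-1,0)$ with $\mathbb M=\mathbb R^2$;
- **(II)** a periodic layer $\mathbb M\times(-1,0)$ with $\mathbb M=\mathbb R^2/\Lambda$, where $\Lambda$ is any lattice;
- **(III)** a container, that is, a bounded connected smooth domain in $\mathbb R^3$.

In a layer we put $\Gamma=\{y_3=0\}$ and $\Sigma=\{y_3=-1\}$. In a container we put $\Gamma=\emptyset$ and $\Sigma=\partial\Omega$.

The fluid adheres to $\Sigma$. The surface $\Gamma$ moves with the fluid and is free of stress, and there is no surface tension. If $g<0$, the layer hangs from a ceiling, which is the Rayleigh–Taylor configuration.

### 2.2. Reformulation in Lagrangian coordinates

Let $\zeta=y+\eta$ be the volume-preserving flow map. As in [14, 17], we assume that $U\circ\zeta=\nabla\zeta$ initially, and hence for all times. Put $u=v\circ\zeta$, $q=\mathsf P\circ\zeta+gy_3$, and
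$$F=\mathbb I+\nabla\eta,\qquad \mathcal A=\operatorname{cof}F,\qquad \mathbb D_{\mathcal A}u=\nabla u\,\mathcal A^\top+\mathcal A\,\nabla u^\top .$$
Here $(\nabla u)_{ij}=\partial_ju_i$, and the divergence of a matrix acts on its rows. Since $\operatorname{div}\mathcal A=0$, the problem becomes
$$
\begin{cases}
\eta_t=u,\quad u_t=\operatorname{div}S,\quad \det F=1&\text{in }\Omega,\\
S\mathbf e^3=0\ \text{ on }\Gamma,\qquad \eta=u=0&\text{on }\Sigma,\\
(\eta,u)|_{t=0}=(\eta^0,u^0),
\end{cases}\tag{2.1}
$$
where
$$S=(\mathbb D_{\mathcal A}u-q\mathbb I)\mathcal A+\kappa(F-\mathcal A)+gy_3(\mathcal A-\mathbb I).$$
In a container, all pressures are normalized to have mean zero.

We call $(\eta^0,u^0)\in H^3\times H^2$ *admissible* if it satisfies the natural compatibility conditions:

- $\eta^0=u^0=0$ on $\Sigma$;
- $\det F^0=1$ and $\mathcal A^0:\nabla u^0=0$ in $\Omega$;
- $(\mathbb D_{\mathcal A^0}u^0\mathcal A^0+\kappa F^0)\mathbf e^3$ is parallel to $\mathcal A^0\mathbf e^3$ on $\Gamma$.

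A *strong solution* is a solution such that, on bounded time intervals,
$$u\in L^2H^3,\qquad u_t\in L^\infty L^2\cap L^2H^1,\qquad q\in L^\infty H^1\cap L^2H^2 .$$
Then $(\eta,u)$ is continuous in $H^3\times H^2$ and is admissible at each time.

### 2.3. Notations

We assume $\kappa\geq1$. We write $\|\cdot\|_j$ for the norm of $H^j(\Omega)$, $(\cdot,\cdot)$ for the $L^2$ product, and $\int$ for $\int_\Omega$. We also use
$$|f|_*=\|f\|_{L^\infty}+\|\nabla f\|_{L^3},\qquad \langle k\rangle=(1+|k|^2)^{1/2}.$$
Constants $c$ and $C$, and those implicit in $\lesssim$, depend only on $\Omega$ and $g$ unless stated otherwise.

Let $H^1_\Sigma$ be the space of $H^1$ fields vanishing on $\Sigma$, and $V$ its divergence-free subspace. By Korn's inequality, $a(w,\varphi)=\int\mathbb Dw:\nabla\varphi$ is an equivalent scalar product on $H^1_\Sigma$. We denote by $\mathcal P$ the $a$-orthogonal projection onto $V$.

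The energy and dissipation functionals are
$$
\begin{aligned}
\mathcal E&=\|u\|_1^2+\kappa^{-1}\|u\|_2^2+\kappa\|\eta\|_2^2+\|\eta\|_3^2,\\
\mathcal D&=\|u\|_2^2+\kappa\|\eta\|_3^2+\kappa^{-1}\big(\|u\|_3^2+\|u_t\|_1^2+\|q\|_2^2\big).
\end{aligned}
$$
Note that $\mathcal E\leq2\mathcal D$. Finally, $\mathcal E^0=\mathcal E(0)$ and $I^0=\|u^0\|_0^2+\kappa\|\eta^0\|_1^2$.

### 2.4. Global solvability for large data

**Theorem 2.1.** *There are positive constants $c_1,c_2,c_3$, depending only on $\Omega$ and $g$, with the following property. Given admissible data, define*
$$
K^2=\begin{cases}c_1\big(1+\mathcal E^0+(I^0)^3\big)&\text{in case (I)},\\ c_1(1+\mathcal E^0)\,e^{c_1I^0}&\text{in cases (II) and (III)}.\end{cases}
$$
*If $\kappa\geq c_2K^{900}$, then (2.1) has a unique global strong solution. It satisfies*
$$
\sup_{t\geq0}\mathcal E+\int_0^\infty\mathcal D\,dt\leq K^2,\qquad \mathcal E(t)\leq c_1e^{c_1I^0-c_3t}\mathcal E^0,\qquad \|\nabla\eta\|_{L^\infty}\lesssim\kappa^{-1/4}K .
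$$

**Remark 2.1.** If $\eta^0=0$, admissibility does not involve $\kappa$, and $\mathcal E^0\leq2\|u^0\|_2^2$. Hence *every* admissible velocity is covered for all large $\kappa$. The norm $\|u^0\|_2$ may even grow like a positive power of $\kappa$ in case (I), and like $c\sqrt{\log\kappa}$ in the other cases.

Since $\nabla\eta$ is uniformly small, $\zeta$ is a $C^1$ diffeomorphism and the free boundary remains a graph. We therefore obtain a global solution of (1.1), and no splash occurs.

**Remark 2.2.** We have not tried to optimize the exponent $900$. The theorem does not address arbitrary data at fixed $\kappa$, and our proof needs the free surface to be flat at rest.

We now sketch the proof. On the time scale $\kappa^{-1/2}$, the velocity is close to a solution $v$ of the linear, inviscid equations of incompressible elasticity. The $H^1$-level energy $e_1$ of this wave is dissipated at a rate comparable to its $H^2$-level energy $e_2$. The nonlinearity feeds $e_1$ at the rate
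$$
\mathcal C(v)=\frac32\int\mathfrak p(v)\operatorname{tr}\big((\nabla v)^2\big)-\int\operatorname{tr}\big((\nabla v)^3\big),\tag{2.2}
$$
where $\mathfrak p(v)$ is the linear pressure.

Sobolev's inequality gives $|\mathcal C|\lesssim e_1^{3/4}e_2^{3/4}$, as for the 3D Navier–Stokes equations. We prove that the *time average* of $\mathcal C$ is bounded by $e_1e_2^{1/2}$, as for the 2D equations. The basic energy law controls $\int e_1\,dt$, so the estimates then close for data of any size.

The gain has two sources. First, $\mathfrak p(v)$ is harmonic and $\operatorname{tr}((\nabla v)^3)$ is a divergence, so the interaction takes place near the boundary, where bulk waves spend little time. Second, Rayleigh waves do stay near the boundary, but they resonate only when they are almost collinear.

### 2.5. Vanishing and persistence of the nonlinear interactions

Let $(\eta^{\rm l},u^{\rm l})$ be the $V$-valued solution of the linear problem
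$$
\eta^{\rm l}_t=u^{\rm l},\qquad (u^{\rm l}_t,\varphi)+a(u^{\rm l}+\kappa\eta^{\rm l},\varphi)=0\quad\text{for all }\varphi\in V,\tag{2.3}
$$
with initial data $(\mathcal P\eta^0,\mathcal Pu^0)$. For the solution of Theorem 2.1, put
$$d_\kappa=\sup_{t\geq0}\big(\|u-u^{\rm l}\|_0+\sqrt\kappa\,\|\eta-\eta^{\rm l}\|_1\big).$$

**Theorem 2.2.**

1. *In the infinite layer, $d_\kappa\to0$ as $\kappa\to\infty$, uniformly over admissible data with $\mathcal E^0$ bounded.*
2. *There are a periodic layer and smooth admissible data $(0,u^0)$, independent of $\kappa$, for which $\liminf_{\kappa\to\infty}d_\kappa>0$.*

It is remarked in [17] that linear approximation should not be expected for incompressible fluids with a free boundary. Theorem 2.2 shows that, in the energy norm, the answer depends on the geometry. Part 2 also shows that Theorem 2.1 is not a perturbation of a linear result.

Section 3 rewrites (2.1) in an inhomogeneous form. Section 4 estimates the nonlinear terms and proves the averaged inequality. Theorems 2.1 and 2.2 are proved in Sections 5 and 6. The appendices contain standard tools and the local theory.

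## 3. Inhomogeneous form

Set
$$\varepsilon=\kappa^{-1/2},\quad \xi=\eta/\varepsilon,\quad p=\varepsilon q,\quad w=\xi+\varepsilon u,\quad Z=(\nabla\xi,\varepsilon\nabla u,p),\quad \dot f=\varepsilon\partial_tf .$$
A dot is thus a derivative in the fast time $s=t/\varepsilon$, and $u=\dot\xi$. Norms in time are always taken with respect to $dt$. In these variables,
$$
\begin{aligned}
\mathcal E&=\|u\|_1^2+\varepsilon^2\|u\|_2^2+\|\xi\|_2^2+\varepsilon^2\|\xi\|_3^2,\\
\mathcal D&=\|u\|_2^2+\varepsilon^2\|u\|_3^2+\|\xi\|_3^2+\|\dot u\|_1^2+\|p\|_2^2 .
\end{aligned}
$$

For any $3\times3$ matrix $Q$,
$$\operatorname{cof}(\mathbb I+Q)=(1+\operatorname{tr}Q)\mathbb I-Q^\top+\operatorname{cof}Q,\qquad \det(\mathbb I+Q)=1+\operatorname{tr}Q+\operatorname{tr}\operatorname{cof}Q+\det Q .$$
Hence (2.1) gives
$$
(\dot u,\varphi)+\int(\mathbb Dw-p\mathbb I+\mathcal N):\nabla\varphi=0\quad\text{for all }\varphi\in H^1_\Sigma,\tag{3.1}
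$$
with $\mathcal N=\mathcal N_0+\varepsilon gy_3(\mathcal A-\mathbb I)$. The entries of $\mathcal N_0$, as well as $\operatorname{div}\xi$ and $\varepsilon\operatorname{div}u$, are finite sums of terms $\Phi(\nabla\eta)Z_i$. Each $\Phi$ is a fixed polynomial with $\Phi(0)=0$.

The Eulerian velocity gradient $B=\nabla u\,\mathcal A^\top$ satisfies
$$
\operatorname{tr}B=0,\qquad \mathcal A_t=-B^\top\mathcal A,\qquad B_t=\nabla u_t\mathcal A^\top-B^2,\qquad \mathcal A:\nabla\dot u=\varepsilon\operatorname{tr}B^2 .\tag{3.2}
$$

Let $L\geq c>0$ be the self-adjoint operator associated with $a$ in the $L^2$-closure of $V$. From now on $v$ denotes a function of the Lagrangian variables. By Lemma A.2, each $v\in D(L)$ has a pressure $\mathfrak p(v)$ such that
$$Lv=-\Delta v+\nabla\mathfrak p(v)\ \text{ in }\Omega,\qquad (\mathbb Dv-\mathfrak p(v)\mathbb I)\mathbf e^3=0\ \text{ on }\Gamma .$$
This pressure is harmonic. The same lemma gives
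$$
\begin{aligned}
\|v\|_m+\|\mathfrak p(v)\|_{m-1}&\lesssim\|L^{m/2}v\|_0&&(m=2,3),\\
\|f-\mathcal Pf\|_m&\lesssim\|\operatorname{div}f\|_{m-1}&&(m=1,2,\ f\in H^1_\Sigma).
\end{aligned}\tag{3.3}
$$

For $N\geq1$, let $\Pi$ be the spectral projection of $L$ onto $[0,N^2]$. Then
$$
\|f-\Pi f\|_1\lesssim N^{-1/2}\|f\|_2\quad\text{for }f\in V\cap H^2 .\tag{3.4}
$$
Indeed, $\varphi=f-\Pi f$ satisfies $\|\varphi\|_0\lesssim N^{-1}\|\varphi\|_1$. By (A.3), it also satisfies $a(\varphi,\varphi)=a(f,\varphi)\lesssim\|f\|_2\|\varphi\|_0^{1/2}\|\varphi\|_1^{1/2}$.

## 4. Preliminaries

### 4.1. Estimates of the nonlinear terms

For a strong solution on $[t_1,t_2]$, put
$$X^2=\sup_{[t_1,t_2]}\mathcal E+\int_{t_1}^{t_2}\mathcal D\,dt,\qquad Y^2=\int_{t_1}^{t_2}\|u\|_1^2\,dt .$$
We make the *a priori* assumption
$$
X\leq M,\qquad M\geq1,\qquad \delta M\text{ is sufficiently small, where }\delta:=\varepsilon^{1/2}M.\tag{4.1}
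$$

**Lemma 4.1.** *Under (4.1), for almost every $t$,*
$$|\nabla\eta|_*+\varepsilon\|\nabla u\|_{L^3}\lesssim\delta,\tag{4.2}$$
$$\|\dot u\|_0+\|p\|_1\lesssim\|\xi\|_2+\varepsilon\|u\|_2+\delta\|u\|_1\lesssim\mathcal E^{1/2},\tag{4.3}$$
$$\|\mathcal N\|_j+\|\operatorname{div}\xi\|_j+\varepsilon\|\operatorname{div}u\|_j\lesssim\delta\|Z\|_j\qquad(j=0,1,2),\tag{4.4}$$
$$\|\operatorname{div}u\|_j\lesssim\delta\|u\|_{j+1}\quad(j=0,1),\qquad \|\operatorname{div}\dot u\|_0\lesssim\delta\mathcal D^{1/2}.\tag{4.5}$$

*Proof.* Estimate (4.2) follows from (A.1). Estimate (4.5) then follows from (3.2) and (A.2).

For (4.3), let $S'=\varepsilon S+p\mathcal A$. Then $\|S'\|_1\lesssim\|\xi\|_2+\varepsilon\|u\|_2$ and $\dot u=\operatorname{div}S'-\mathcal A\nabla p$. Put $p_1=S'\mathbf e^3\cdot\mathcal A\mathbf e^3/|\mathcal A\mathbf e^3|^2$ in a layer, and $p_1=0$ in a container. Then $\|p_1\|_1\lesssim\|S'\|_1$, and $\theta=p-p_1$ vanishes on $\Gamma$. By (3.2),
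$$|(\dot u,\mathcal A\nabla\theta)|=\varepsilon\Big|\int\theta\operatorname{tr}B^2\Big|\lesssim\delta\|u\|_1\|\theta\|_1 .$$
Multiplying the equation by $\mathcal A\nabla\theta$ and using Poincaré's inequality gives (4.3).

Finally, (4.4) follows from (A.2) and the form of $\mathcal N$. For $j=2$ there is an additional term, which satisfies
$$\|\eta\|_3\|Z\|_{L^\infty}\lesssim\|\eta\|_3^{1/2}(\varepsilon\|\xi\|_3)^{1/2}\|Z\|_1^{1/2}\|Z\|_2^{1/2}\lesssim\delta\|Z\|_2 .\qquad\square$$

### 4.2. An averaged inequality for elastic waves

A *free wave* is a real solution $v(s)$ of $\ddot v+Lv=0$ with $v=\Pi v$. It conserves
$$e_j=\|L^{j/2}v\|_0^2+\|L^{(j-1)/2}\dot v\|_0^2\qquad(j=1,2),$$
and $e_1\lesssim e_2$. We write $\mathcal G=(\nabla v,\mathfrak p(v))$ and $\overline f=T^{-1}\int_0^Tf\,ds$.

**Proposition 4.1.** *If $T\geq N^{24}$, every free wave satisfies*
$$\big|\overline{\mathcal C(v)}\big|\lesssim e_1e_2^{1/2}.\tag{4.6}$$
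*In the infinite layer the stronger bound*
$$\big|\overline{\mathcal C(v)}\big|\lesssim e_1^{5/4}e_2^{1/4}\tag{4.7}$$
*holds. The constants are independent of $N$ and $T$.*

We first describe the modes of a layer. The Fourier transform in $y_{\rm h}=(y_1,y_2)$ decomposes $L$ into operators $L_k$ on $(-1,0)$ with compact resolvent. By Korn's inequality, their eigenvalues $\omega^2$ satisfy $\omega\gtrsim\langle k\rangle$.

**Lemma 4.2.** *There are $r_0\geq1$, $c_{\rm r}>0$, and orthonormal eigenbases of the $L_k$ with the following properties, where $r=|k|$.*

1. *The frequencies $\omega\leq N$, counted with multiplicity, split into at most five families, each with gaps $\gtrsim1/N$.*
2. *For $r\geq r_0$, one eigenfunction, the Rayleigh mode, has frequency $\omega_{\rm r}(r)=c_{\rm r}r+O(e^{-cr})$. This expansion may be differentiated twice. The mode satisfies $\sup_{y_3}|\hat{\mathcal G}|\lesssim r^{1/2}\omega_{\rm r}$.*
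3. *All other eigenfunctions, the bulk modes, satisfy $\sup_{y_3}|\hat{\mathcal G}|\lesssim\omega$.*
4. *The frequencies are functions $\omega_j(r)$ whose level sets have measure zero.*

*Proof.* Let $r>0$ and $\mathbf n=k/r$. A divergence-free field has the form
$$\hat v=\phi\,\mathbf n^\perp+\psi'\mathbf n-ir\psi\,\mathbf e^3,\qquad \phi(-1)=\psi(-1)=\psi'(-1)=0 .$$
Its squared norm and its energy are
$$\int_{-1}^0|\phi|^2+|\psi'|^2+r^2|\psi|^2\qquad\text{and}\qquad \int_{-1}^0|\phi'|^2+r^2|\phi|^2+|\psi''+r^2\psi|^2+4r^2|\psi'|^2 .$$
So $\phi$ and $\psi$ decouple. The $\phi$-modes are $\sin((j+\frac12)\pi(1+y_3))$, with $\omega^2=r^2+(j+\frac12)^2\pi^2$ and zero pressure. They satisfy all the claims. For $k=0$ there are two families of such modes and no others.

*Location of the eigenvalues.* Let $\lambda_0\leq\lambda_1\leq\cdots$ be the eigenvalues of the $\psi$-problem. If its constraints are replaced by $\psi(-1)=\psi(0)=0$, the eigenfunctions become $\sin(j\pi y_3)$, with eigenvalues $r^2+j^2\pi^2$, $j\geq1$. The two form domains have a common subspace of codimension one in each. The min–max principle therefore gives
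$$r^2+j^2\pi^2\leq\lambda_j\leq r^2+(j+2)^2\pi^2\qquad(j\geq1).\tag{4.8}$$
Thus $\lambda_{j+3}-\lambda_j\geq\pi^2$ for $j\geq1$, which proves claim 1.

*Pointwise bounds.* Take a real normalized eigenfunction with eigenvalue $\lambda$, and let $\varpi=\psi''-r^2\psi$ be its vorticity. The eigenvalue equation reads
$$ir\hat{\mathfrak p}=\varpi'+\lambda\psi',\qquad \hat{\mathfrak p}'=-ir(\varpi+\lambda\psi).$$
Hence $\varpi''=(r^2-\lambda)\varpi$ and $\hat{\mathfrak p}''=r^2\hat{\mathfrak p}$. The boundary conditions give
$$2r^2\psi(0)=-\varpi(0),\qquad \hat{\mathfrak p}(0)=-2ir\psi'(0),\qquad \hat{\mathfrak p}'(-1)=-ir\varpi(-1).\tag{4.9}$$

Let $\mathsf m=\sup|\varpi|$. The maximum principle for $\psi''-r^2\psi=\varpi$ yields $r^2|\psi|\leq\mathsf m$, and so $|\psi''|\leq2\mathsf m$. It follows that $r|\psi'|\lesssim\mathsf m$, by interpolation if $r\geq1$ and from $\psi'(-1)=0$ if $r\leq1$. Moreover,
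$$\hat{\mathfrak p}=\hat{\mathfrak p}(0)\frac{\cosh r(1+y_3)}{\cosh r}+\hat{\mathfrak p}'(-1)\frac{\sinh ry_3}{r\cosh r}.$$
Therefore $\sup|\hat{\mathcal G}|\lesssim\mathsf m$.

Korn's inequality gives $\|\varpi\|_{L^2}\lesssim\sqrt\lambda$. If $\lambda\geq r^2$, then $\varpi$ is a sinusoid or an affine function on a unit interval, so $\mathsf m\lesssim\sqrt\lambda$. By (4.8) this covers all $j\geq1$. If $\lambda<r^2$, then $|\varpi''|\leq r^2|\varpi|$, and interpolation gives $\mathsf m\lesssim\langle r\rangle^{1/2}\sqrt\lambda$. For $r<r_0$ we count the lowest mode as a bulk mode.

*The Rayleigh frequency.* Write $\lambda=r^2(1-\theta^2)$ with $0<\theta<1$. Then $\psi$ is a combination of $e^{ry_3}$, $e^{\theta ry_3}$, $e^{-r(1+y_3)}$ and $e^{-\theta r(1+y_3)}$. The conditions at $y_3=0$ are
$$\psi''+r^2\psi=0,\qquad \psi'''+(\lambda-3r^2)\psi'=0 .$$
Up to a nonzero factor, the determinant of the four boundary conditions is
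$$(1-\theta)\big((1+\theta^2)^2-4\theta\big)+O(e^{-\theta r})=-(1-\theta)^2(\theta^3+\theta^2+3\theta-1)+O(e^{-\theta r}).$$
The cubic has a simple root $\theta_*\in(0,1)$, and near $\theta_*$ the error and its derivatives are exponentially small. For large $r$, the implicit function theorem gives a root $\theta(r)=\theta_*+O(e^{-cr})$, with the same bound for two derivatives. By (4.8) the corresponding eigenvalue is $\lambda_0$. This proves claims 2 and 3, with $c_{\rm r}=(1-\theta_*^2)^{1/2}$.

*Level sets.* Fix $\lambda$, and solve the fourth-order equation for $\psi$ starting from $y_3=-1$. The determinant of the two conditions at $y_3=0$ is an entire function of $r$. It is nonzero for large $r$, because $\omega\gtrsim r$. Its zeros are therefore isolated, which proves claim 4. $\square$

We split a free wave accordingly as $v=v^{\rm b}+v^{\rm r}$.

**Lemma 4.3.** *In the infinite layer, for $T\geq1$,*
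$$\overline{\|\mathcal G^{\rm r}\|_{L^\infty}^2}\lesssim N^4T^{-1/4}e_1,\qquad \overline{\|\nabla v\|_{L^\infty}^2}\leq\gamma_N(T)\,e_1,$$
*where $\gamma_N(T)\to0$ as $T\to\infty$ for each fixed $N$.*

*Proof.* The function $\mathcal G$ is a sum of $O(N)$ terms $e^{\pm is\omega_j(|D_{\rm h}|)}f$. Each $f$ has horizontal spectrum in $|k|\leq CN$, and $\|f\|_{L^2_{y_{\rm h}}H^1_{y_3}}\lesssim Ne_1^{1/2}$ by (3.3). Two such terms make up $\mathcal G^{\rm r}$.

By the $TT^*$ argument and the embedding $H^1(-1,0)\subset L^\infty$, the time average of the squared $L^\infty$ norm of one term is at most
$$CN^2e_1\cdot\frac1T\int_{-T}^T\sup_{\rho\geq0}|\mathsf k(\rho,s)|\,ds,\qquad \mathsf k(\rho,s)=\int J_0(r\rho)e^{is\omega_j(r)}r\,dr .$$
Here $J_0$ is the Bessel function. The integral defining $\mathsf k$ is over $(r_0,CN)$ for the Rayleigh part, and over $(0,CN)$ in general.

Consider the Rayleigh part, with $|s|\geq1$. If $\rho\geq|s|^{1/2}$, we use $|J_0(x)|\lesssim x^{-1/2}$. Otherwise we integrate by parts once, using $\omega_{\rm r}'\geq c$ and $|\omega_{\rm r}''|\leq C$, after enlarging $r_0$ if necessary. In both cases $|\mathsf k|\lesssim N^2|s|^{-1/4}$, which gives the first bound.

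For a general branch and fixed $\rho$, the function $\mathsf k(\rho,\cdot)$ is the Fourier transform of a measure without atoms, by Lemma 4.2(4). Wiener's theorem shows that its time average tends to zero in absolute value. The functions $J_0(r\rho)r$, $\rho\geq0$, form a relatively compact set in $L^1(0,CN)$. Covering this set by finitely many small balls, we get the same conclusion for the supremum over $\rho$. $\square$

*Proof of Proposition 4.1.* For a divergence-free field,
$$\operatorname{tr}((\nabla v)^3)=3\det\nabla v=3\operatorname{div}(v_3\nabla v_1\times\nabla v_2).$$
Hence
$$
\mathcal C(v)=\frac32\int\mathfrak p(v)\operatorname{tr}((\nabla v)^2)-3\int_\Gamma v_3\det\nabla_{\rm h}v_{\rm h}.\tag{4.10}
$$

*Step 1: containers.* Let $\nu$ be the outer normal. Solve $\Delta\chi=|\partial\Omega|/|\Omega|$ with $\partial_\nu\chi=1$, and put $\mathbf m=\nabla\chi$. Since $\operatorname{div}\mathbf m$ is constant, the field $\mathbf m\cdot\nabla v-v\cdot\nabla\mathbf m$ is divergence-free. On the boundary it equals $\partial_\nu v$, which is tangential. It is therefore orthogonal to $\nabla\mathfrak p$.

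Multiplying $\ddot v-\Delta v+\nabla\mathfrak p=0$ by this field and integrating by parts, we get
$$\frac12\int_{\partial\Omega}|\partial_\nu v|^2=\frac d{ds}\int\dot v\cdot(\mathbf m\cdot\nabla v-v\cdot\nabla\mathbf m)+O(e_1).$$
Thus $\overline{\|\partial_\nu v\|_{L^2(\partial\Omega)}^2}\lesssim e_1$.

Next let $f$ be smooth with mean zero, and solve $-\Delta\theta=f$ with $\partial_\nu\theta=0$. We have $(Lv,\nabla\theta)=0$ and $\int\nabla v:\nabla^2\theta=0$. Therefore
$$\int\mathfrak pf=\int\Delta v\cdot\nabla\theta=\int_{\partial\Omega}\partial_\nu v\cdot\nabla\theta .$$
The trace theorem and elliptic regularity give $\|\nabla\theta\|_{L^2(\partial\Omega)}\lesssim\|\theta\|_{W^{2,3/2}}\lesssim\|f\|_{L^{3/2}}$. Hence $\|\mathfrak p\|_{L^3}\lesssim\|\partial_\nu v\|_{L^2(\partial\Omega)}$. Now (4.6) follows from
$$|\mathcal C(v)|\lesssim\|\mathfrak p\|_{L^3}\|\nabla v\|_0\|\nabla v\|_{L^6}.$$

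*Step 2: bounds for one wave number in a layer.* Let $\mathsf a(k)^2$ be the part of $e_1$ carried by the wave number $k$. Then
$$\sum\mathsf a^2\simeq e_1,\qquad \sum\langle k\rangle^2\mathsf a^2\lesssim e_2 .$$
In case (I), sums over $k$ stand for integrals. Let $\mathsf d(y_3)$ be the distance to $\{-1,0\}$, and put
$$b=|\hat{\mathfrak p}(k,0)|+|\hat{\mathfrak p}(k,-1)|,\qquad \beta=\langle k\rangle|\hat v(k,0)| .$$
Norms in this step are those of $L^2(-1,0)$. Korn's inequality, the trace inequality and the harmonicity of $\mathfrak p$ give, at all times and for each of $v^{\rm b}$ and $v^{\rm r}$,
$$\|\widehat{\nabla v}\|\lesssim\mathsf a,\qquad \beta\lesssim\langle k\rangle^{1/2}\mathsf a,\qquad |\hat{\mathfrak p}|\leq b\,e^{-|k|\mathsf d}.\tag{4.11}$$
By Lemma 4.2(2) and (4.11),
$$\sup_{y_3}|\hat{\mathcal G}^{\rm r}|\lesssim\langle k\rangle^{1/2}\mathsf a,\qquad\|\hat{\mathcal G}^{\rm r}\|\lesssim\mathsf a .\tag{4.12}$$
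By Lemma 4.2(1),(3) and Ingham's inequality, $\overline{|\hat{\mathcal G}^{\rm b}(k,y_3)|^2}\lesssim\mathsf a(k)^2$ for every $y_3$. Consequently, for any $k'$,
$$
\overline{(b^{\rm b})^2}+\overline{(\beta^{\rm b})^2}\lesssim\mathsf a(k)^2,\qquad \overline{\|e^{-|k'|\mathsf d}\,\widehat{\nabla v^{\rm b}}(k)\|^2}\lesssim\langle k'\rangle^{-1}\mathsf a(k)^2 .\tag{4.13}
$$

*Step 3: bounds for one triad.* Expand (4.10) over triads $k_1+k_2+k_3=0$, and split each factor into its bulk and Rayleigh parts. Let $k_{\min}$ and $k_{\max}$ be the shortest and longest of the $k_i$, and put $\mathsf A=\mathsf a(k_1)\mathsf a(k_2)\mathsf a(k_3)$.

The volume term of a triad is bounded by a constant times
$$b(k_1)\int_{-1}^0e^{-|k_1|\mathsf d}\,|\widehat{\nabla v}(k_2)|\,|\widehat{\nabla v}(k_3)|\,dy_3 .$$
The surface term contains the factor $k_2\times k_3=k_1\times k_2=k_3\times k_1$. It is therefore bounded by a constant times
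$$\langle k_{\max}\rangle^{-1}\beta(k_1)\beta(k_2)\beta(k_3).$$
We distinguish three cases.

(a) *At least one bulk factor.* Both terms have average $\lesssim\mathsf A$. For the surface term, and for the volume term with a bulk pressure, use (4.13) for the bulk factor and (4.11) for the others. If the pressure is of Rayleigh type, the loss $\langle k_1\rangle^{1/2}$ in (4.12) is cancelled by the second bound in (4.13).

(b) *Three bulk factors.* Apply the Cauchy–Schwarz inequality in time, with (4.13) for two of the factors. Both terms have average $\lesssim\langle k_1\rangle^{-1/2}\mathsf A$.

(c) *Three Rayleigh factors.* Both terms are sums of oscillations $e^{is\sigma}$, where
$$\sigma=\pm\omega_{\rm r}(|k_1|)\pm\omega_{\rm r}(|k_2|)\pm\omega_{\rm r}(|k_3|).$$
Their amplitudes are $\lesssim\langle k_{\min}\rangle^{1/2}\mathsf A$. For the volume term, estimate the factor with wave number $k_{\min}$ in $L^\infty$ and the others in $L^2$, using (4.12). For the surface term, use (4.11).

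*Step 4: periodic layers.* Let $f$ be the function on $\mathbb M$ with Fourier transform $\mathsf a$. The two-dimensional Gagliardo–Nirenberg inequality gives
$$\sum\mathsf A\lesssim\|f\|_{L^3(\mathbb M)}^3\lesssim\|f\|_{L^2(\mathbb M)}^2\|f\|_{H^1(\mathbb M)}\lesssim e_1e_2^{1/2}.$$
This settles case (a). It also settles the terms in (c) with $|\sigma|\geq1/N$, since their averages are $\lesssim N^{3/2}T^{-1}\mathsf A$.

For the remaining terms, relabel so that $|k_1|\leq|k_2|\leq|k_3|$, and let $\mu\leq|k_1|<2\mu$ with $\mu$ dyadic. Since $\mu\lesssim N$, Lemma 4.2(2) gives
$$0\leq|k_1|+|k_2|-|k_3|\lesssim\mu^{-1}.$$
By Heron's formula for the triangle formed by the $k_i$,
$$|k_1\times k_2|^2\lesssim|k_2|^2\,\mu\,\big(|k_1|+|k_2|-|k_3|\big)\lesssim|k_2|^2 .$$
So $k_1$ lies within a bounded distance of the line $\mathbb Rk_2$. For fixed $k_2$, this leaves $O(\mu)$ lattice points $k_1$.

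Let $\mathsf a_\mu$ and $\mathsf a_{\geq\mu}$ be the restrictions of $\mathsf a$ to $\mu\leq|k|<2\mu$ and to $|k|\geq\mu$. Applying the Cauchy–Schwarz inequality to $\mathsf a(k_2)$ and $\mathsf a(k_1)\mathsf a(k_3)$, we see that these terms contribute at most a constant times
$$
\sum_\mu\mu\,\|\mathsf a_\mu\|_{\ell^2}\|\mathsf a_{\geq\mu}\|_{\ell^2}^2\leq\|\mathsf a\|_{\ell^2}^2\Big(\sum_\mu\mu^2\|\mathsf a_{\geq\mu}\|_{\ell^2}^2\Big)^{1/2}\lesssim e_1e_2^{1/2}.
$$
This proves (4.6) in case (II).

*Step 5: the infinite layer.* With $f$ as above, case (b) and the embedding $H^{1/2}(\mathbb R^2)\subset L^4$ give
$$\big|\overline{\mathcal C(v^{\rm b})}\big|\lesssim\|\langle D\rangle^{-1/2}f\|_{L^4}\|f\|_{L^4}\|f\|_{L^2}\lesssim e_1^{5/4}e_2^{1/4}.$$
By (2.2) and (3.3), we have $|\mathcal C(v)-\mathcal C(v^{\rm b})|\lesssim Ne_1\|\mathcal G^{\rm r}\|_{L^\infty}$. By Lemma 4.3, the average of this quantity is $\lesssim N^3T^{-1/8}e_1^{3/2}\leq e_1^{3/2}$. This proves (4.7), which implies (4.6). $\square$

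## 5. Proof of Theorem 2.1

We assume (4.1) throughout Sections 5.1 and 5.2.

### 5.1. Basic energy estimates

**Lemma 5.1.** *If $t_1=0$, then $Y^2\lesssim1+I^0$.*

*Proof.* Testing (2.1) with $u$ and using $\mathcal A:\nabla u=0$, we find
$$\frac12\frac d{dt}\Big(\|u\|_0^2+\kappa\int(|F|^2-3)\Big)+\frac12\|\mathbb D_{\mathcal A}u\|_0^2=-g\int y_3(\mathcal A-\mathbb I):\nabla u .$$
Since $\det F=1$, we have $0\leq|F|^2-3\lesssim|\nabla\eta|^2$. The time integral of the right side is $O(\varepsilon X^2)=O(\delta^2)$. Korn's inequality and (4.2) complete the proof. $\square$

The next identity isolates the terms of size one. Put
$$\mathcal T(u,\dot u,p)=-\int\operatorname{tr}((\nabla u)^3)-3\int p\operatorname{tr}(\nabla u\,\nabla\dot u).$$
By (A.1) and (4.3), the integrals of the absolute values of both integrands are
$$\lesssim\mathcal E^{3/4}\mathcal D^{3/4}\lesssim M\mathcal D .\tag{5.1}$$

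**Lemma 5.2.** *For almost all $t'<t$ in $[t_1,t_2]$,*
$$
\frac12\Big[\|\dot u\|_0^2+a(u,u)\Big]_{t'}^{t}+\int_{t'}^ta(\dot u,\dot u)=\int_{t'}^t\mathcal T+O(\delta MX^2).
$$

*Proof.* We differentiate the momentum equation in $t$ and test it with $u_t$. Let $W=\nabla u_t\mathcal A^\top$. By (3.2),
$$\operatorname{tr}W=\operatorname{tr}B^2,\qquad \operatorname{tr}(BW)=\tfrac12\partial_t\operatorname{tr}B^2+\operatorname{tr}B^3,$$
and
$$
\begin{aligned}
S_t:\nabla u_t={}&-q_t\operatorname{tr}B^2+(q+\kappa-gy_3)\operatorname{tr}(BW)+\kappa\nabla u:\nabla u_t\\
&+(W+W^\top):W+O(|B|^2|W|).
\end{aligned}
$$
The terms containing $q$ add up to
$$-\partial_t(q\operatorname{tr}B^2)+3q\operatorname{tr}(BW)-2q\operatorname{tr}B^3 .$$
Multiplying by $\varepsilon^2$ and integrating, we obtain
$$
\begin{aligned}
&\frac d{dt}\int\Big(\tfrac12|\dot u|^2+\tfrac12|\nabla u|^2+\tfrac12\operatorname{tr}B^2-\varepsilon p\operatorname{tr}B^2\Big)+\frac12\|\mathbb D_{\mathcal A}\dot u\|_0^2\\
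&\qquad=-\int\operatorname{tr}B^3-3\int p\operatorname{tr}(B\,\nabla\dot u\,\mathcal A^\top)+\mathcal R,
\end{aligned}
$$
where
$$|\mathcal R|\lesssim\varepsilon\int\big(|p||\nabla u|^3+|\nabla u|^2|\nabla\dot u|+|\nabla u||\nabla\dot u|\big)\lesssim\delta M\mathcal D .$$
Also,
$$\varepsilon\int|p||B|^2\lesssim\varepsilon\|p\|_{L^6}\|\nabla u\|_{L^3}\|\nabla u\|_0\lesssim\delta\mathcal E .$$
By (4.2) and (5.1), replacing $\mathcal A$ by $\mathbb I$ in all remaining terms costs $O(\delta MX^2)$. This gives the claim.

It remains to justify the computation, since $q_t$ is not known to be a function. Apply the difference quotient $D_h$ in time to the weak form of (2.1), and test with $\chi(t)D_hu$, where $\chi\in C_c^\infty$. We have $S+q\mathcal A\in H^1_tL^2$, so only the term $\iint\chi\,D_hq\;\mathcal A:\nabla D_hu$ needs care. By the constraint,
$$\mathcal A:\nabla D_hu=-D_h\mathcal A:\nabla u(t+h).$$
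This converges to $\operatorname{tr}B^2$ in $H^1_{t,\rm loc}L^{3/2}$. After a discrete integration by parts, the term tends to $-\iint q\,\partial_t(\chi\operatorname{tr}B^2)$. The identity therefore holds in the sense of distributions in $t$. $\square$

**Lemma 5.3.** *We have*
$$X^2\lesssim\mathcal E(t_1)+\sup_{t\in[t_1,t_2]}\Big|\int_{t_1}^t\mathcal T\Big|.$$

*Proof.* Let $\Theta$ be the right side plus $\delta MX^2$. Letting $t'\downarrow t_1$ in Lemma 5.2 and using (4.3), we get
$$\operatorname{ess\,sup}\big(\|u\|_1^2+\|\dot u\|_0^2\big)+\int_{t_1}^{t_2}\|\dot u\|_1^2\lesssim\Theta .$$

For $m=2,3$, Lemma A.2 applied to (3.1), together with (4.4), gives
$$\|w\|_m+\|p\|_{m-1}\lesssim\|\dot u\|_{m-2}+\delta\|Z\|_{m-1}.\tag{5.2}$$
On the other hand,
$$\|w\|_m^2=\|\xi\|_m^2+\varepsilon^2\|u\|_m^2+\varepsilon^2\frac d{dt}\|\xi\|_m^2 .$$
Absorbing the last term of (5.2), we obtain
$$\varepsilon^2\frac d{dt}\|\xi\|_m^2+\frac12\big(\|\xi\|_m^2+\varepsilon^2\|u\|_m^2+\|p\|_{m-1}^2\big)\leq C\|\dot u\|_{m-2}^2 .$$

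For $m=2$, Gronwall's lemma gives $\sup\|\xi\|_2^2\lesssim\Theta$. Then (5.2) gives $\sup\varepsilon^2\|u\|_2^2\lesssim\Theta$. For $m=3$, integration in time bounds every remaining part of $X^2$ by $C\Theta$, except $\int\|u\|_2^2\,dt$.

For that part, extend the functions to $\mathbb R^3$ or $\mathbb M\times\mathbb R$ by a fixed Sobolev extension operator. We have
$$\varepsilon\frac d{dt}(\xi,u)_{H^2}=\|u\|_{H^2}^2+(\xi,\dot u)_{H^2},$$
where the last term is a pairing of $H^3$ with $H^1$. Therefore
$$\int_{t_1}^{t_2}\|u\|_2^2\lesssim\sup\varepsilon\|\xi\|_3\|u\|_1+\int_{t_1}^{t_2}\|\xi\|_3\|\dot u\|_1\lesssim\Theta .$$
Finally, the term $\delta MX^2$ is absorbed. $\square$

### 5.2. Comparison with free waves

For a second triple $(v,\dot v,p')$, put
$$\Delta=\|u-v\|_1+\|\dot u-\dot v\|_0+\|p-p'\|_1 .$$

**Lemma 5.4.** *Suppose that, on a set of times $\mathcal J$, both triples are $O(X)$ in $L^\infty(H^1\times L^2\times H^1)$ and in $L^2(H^2\times H^1\times H^2)$. Then*
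$$\int_{\mathcal J}\big|\mathcal T(u,\dot u,p)-\mathcal T(v,\dot v,p')\big|\,dt\lesssim X^{11/4}\|\Delta\|_{L^2(\mathcal J)}^{1/4}.$$

*Proof.* Let $D(t)$ be the sum of the norms of the two triples in $H^2\times H^1\times H^2$. Then $\Delta\lesssim\min(X,D)$. By (A.1), the terms containing $u-v$ or $p-p'$ are
$$\lesssim\Delta X^{1/2}D^{3/2}\lesssim X\Delta^{1/4}D^{7/4}.$$

The remaining term has the form $\int f:\nabla(\dot u-\dot v)$ with $f=p'\nabla v^\top$. Here $\|f\|_0\lesssim X^{3/2}D^{1/2}$ and $\|f\|_1\lesssim X^{1/2}D^{3/2}$. This term is bounded by $C\|f\|_0D$, and also, by (A.3), by $C\|f\|_1\Delta^{1/2}D^{1/2}$. The geometric mean of these two bounds is again $\lesssim X\Delta^{1/4}D^{7/4}$. Hölder's inequality in time finishes the proof. $\square$

Let $\mathcal J\subset[t_1,t_2]$ be a union of consecutive intervals $\mathcal J_i$ of length $\varepsilon T$. On each $\mathcal J_i$, let $z$ be the free wave with $(z,\dot z)=(\Pi\mathcal P\xi,\Pi\mathcal Pu)$ at the left endpoint. Put $v=\dot z$ and $p'=\mathfrak p(z)$. The energies $e_1,e_2$ of $v$ are then step functions on $\mathcal J$.

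**Lemma 5.5.** *If $T$ exceeds a constant depending on $\Omega$, and $N^4T\delta\leq1$, then*
$$e_1\lesssim X^2,\qquad \int_{\mathcal J}e_1\,dt\lesssim Y^2+N^{-2}X^2,\qquad \int_{\mathcal J}e_2\,dt\lesssim X^2,\tag{5.3}$$
$$\|\Delta\|_{L^2(\mathcal J)}+\|\xi-z\|_{L^2(\mathcal J;H^2)}\lesssim N^{-1/2}X .\tag{5.4}$$

*Proof.* Let $x=\Pi\mathcal P\xi$. For $\varphi$ in the range of $\Pi$, equation (3.1) gives
$$(Lx,\varphi)=-(\dot u,\varphi)-\varepsilon a(u,\varphi)-\int\mathcal N:\nabla\varphi,\qquad (\ddot x,\varphi)=(\mathcal P\dot u,\varphi).$$
Since $\|\varphi\|_1\lesssim N\|\varphi\|_0$, Lemma 4.1 and (3.3) yield
$$\|Lx\|_0\lesssim\mathcal E^{1/2},\qquad \|\ddot x+Lx\|_0\lesssim N\delta\mathcal D^{1/2}.\tag{5.5}$$
By continuity, the first bound holds at all times. It gives $e_1\lesssim X^2$.

On each $\mathcal J_i$, Duhamel's formula shows that $L^{1/2}(x-z)$ and $\dot x-v$ are bounded in $L^2(\mathcal J_i;L^2)$ by $CT\|\ddot x+Lx\|_{L^2(\mathcal J_i;L^2)}$. We have $\ddot x-\dot v=(\ddot x+Lx)-L(x-z)$, and each spatial derivative costs a factor $N$. Summing over $i$, we get
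$$\|\dot x-v\|_{L^2(\mathcal J;H^1)}+\|\ddot x-\dot v\|_{L^2(\mathcal J;H^1)}\lesssim N^3T\delta X\leq N^{-1}X .\tag{5.6}$$

If $\omega T\geq2$, the average of $|\alpha\cos\omega s+\alpha'\sin\omega s|^2$ over $[0,T]$ is at least $(|\alpha|^2+|\alpha'|^2)/4$. Since $L\geq c$, the spectral theorem gives
$$\int_{\mathcal J_i}e_1\lesssim\int_{\mathcal J_i}\|v\|_1^2,\qquad \int_{\mathcal J_i}e_2\lesssim\int_{\mathcal J_i}\|\dot v\|_1^2 .$$
Together with (5.6), $\|\dot x\|_1\lesssim\|u\|_1$ and $\|\ddot x\|_1\lesssim\|\dot u\|_1$, this proves (5.3).

Next, (3.3), (3.4) and (4.5) give
$$\|u-\dot x\|_1\lesssim(N^{-1/2}+\delta)\mathcal D^{1/2},\qquad \|\dot u-\ddot x\|_0\lesssim(N^{-1}+\delta)\mathcal D^{1/2}.\tag{5.7}$$
Finally, $Lz=-\dot v$. Applying Lemma A.2 to $(w-z,p-p')$, we find
$$\|w-z\|_2+\|p-p'\|_1\lesssim\|\dot u-\dot v\|_0+\delta\|Z\|_1 .\tag{5.8}$$
Since $\xi=w-\varepsilon u$, the estimates (5.6)–(5.8) prove (5.4). $\square$

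### 5.3. Stability estimates

**Proposition 5.1.** *There is $C_0$ such that, if $M\geq1$, $X\leq M$ and $\kappa\geq C_0M^{900}$, then (4.1) holds and*
$$X^2\leq C\mathcal E(t_1)+CYX^2 .\tag{5.9}$$
*In the infinite layer we also have*
$$X^2\leq C\big(\mathcal E(t_1)+Y^6\big).\tag{5.10}$$

*Proof.* Take $N=C_1M^8$, $T=N^{24}$ and $C_0=C_1^{112}$, with $C_1$ large. Then $N^4T\delta\leq1$, and (4.1) holds.

Given $t\in[t_1,t_2]$, write $[t_1,t]$ as a union $\mathcal J$ of intervals of length $\varepsilon T$ and one shorter interval. By (5.1) and Hölder's inequality, the shorter interval contributes at most $C(\varepsilon T)^{1/4}X^3\leq CN^{-1}X^3$ to $\int\mathcal T$.

On $\mathcal J$, the hypotheses of Lemma 5.4 follow from (3.3), (4.3) and (5.3). By (5.4), we may therefore replace $\mathcal T$ by $\mathcal T(v,\dot v,p')$, at a cost of $CN^{-1/8}X^3$. Since $\dot p'=\mathfrak p(v)$,
$$\mathcal T(v,\dot v,p')=\mathcal C(v)-\frac32\frac d{ds}\int p'\operatorname{tr}((\nabla v)^2).\tag{5.11}$$
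The last integral is $\lesssim e_1^{5/4}e_2^{1/4}$. Applying Proposition 4.1 on each $\mathcal J_i$, and then (5.3), we get
$$\Big|\int_{t_1}^t\mathcal T\Big|\lesssim\int_{\mathcal J}e_1e_2^{1/2}\,dt+N^{-1/8}X^3\lesssim YX^2+N^{-1/8}X^3 .$$
In the infinite layer, (4.7) gives in the same way
$$\Big|\int_{t_1}^t\mathcal T\Big|\lesssim Y^{3/2}X^{3/2}+N^{-1/8}X^3 .$$

We insert these bounds into Lemma 5.3. Since $N^{-1/8}X\leq C_1^{-1/8}$, the last terms are absorbed. This proves (5.9), and Young's inequality gives (5.10). $\square$

*Proof of Theorem 2.1.* Set $M=2K$ and $c_2=2^{900}C_0$. Enlarging $C_0$ if necessary, we may assume that $\mathcal E\leq M^2$ implies $|\nabla\eta|_*\leq\delta_1$, where $\delta_1$ is the constant of Proposition B.1. That proposition gives a local solution. Suppose that $X\leq M$ on $[0,\tau]$.

By Lemma 5.1, we can divide $[0,\tau]$ into $n\lesssim1+I^0$ intervals on each of which $CY\leq1/2$, with $C$ as in (5.9). Within any one of these intervals,
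$$\mathcal E(t)+\int_{t'}^t\mathcal D\leq2C\,\mathcal E(t')\qquad(t'\leq t).\tag{5.12}$$
Iterating, we get $X^2\leq C^{C(1+I^0)}\mathcal E^0$ on $[0,\tau]$, with a new constant $C$. In the infinite layer, (5.10) and Lemma 5.1 give $X^2\lesssim1+\mathcal E^0+(I^0)^3$.

The constants in these bounds do not depend on $M$. So $X\leq K=M/2$ if $c_1$ is large. Since $X$ is continuous in $\tau$, the bound $X\leq K$ holds as long as the solution exists. Proposition B.1 then extends the solution by time steps of a fixed length, so it is global. The same proposition gives uniqueness, and the bound on $\nabla\eta$ is (4.2).

Finally, $\mathcal E\leq2\mathcal D$ and (5.12) imply $(t-t')\mathcal E(t)\lesssim\mathcal E(t')$. Hence $\mathcal E(t)\lesssim e^{-c_3(t-t')}\mathcal E(t')$ within each of the $n$ intervals. Multiplying these inequalities gives the decay estimate. $\square$

## 6. Proof of Theorem 2.2

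In this section constants may depend on the bound for $\mathcal E^0$. By Theorem 2.1, $X\lesssim1$ on $[0,\infty)$ and $\delta\to0$ as $\kappa\to\infty$. We write $\xi^{\rm l}=\eta^{\rm l}/\varepsilon$.

### 6.1. The infinite layer

By (3.1), the difference $\xi^{\rm d}=\mathcal P\xi-\xi^{\rm l}$ has zero initial data and satisfies, for $\varphi\in V$,
$$(\ddot\xi^{\rm d},\varphi)+a(\xi^{\rm d}+\varepsilon\dot\xi^{\rm d},\varphi)=-\int\mathcal N:\nabla\varphi-(\dot u-\mathcal P\dot u,\varphi).$$
Testing with $\xi^{\rm d}_t$ and using (3.3), (4.4) and (4.5), we obtain
$$d_\kappa\lesssim\delta+\varepsilon^{-1}\big(\|\mathcal N\|_{L^2L^2}+\|\operatorname{div}\dot u\|_{L^1L^2}\big).$$
By the form of $\mathcal N$ and by (3.2),
$$\varepsilon^{-1}|\mathcal N|\lesssim|\nabla\xi|(|Z|+\varepsilon),\qquad \varepsilon^{-1}|\operatorname{div}\dot u|\lesssim|\nabla\xi||\nabla\dot u|+|\nabla u|^2 .$$
Hence
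$$d_\kappa\lesssim\delta+\|\nabla\xi\|_{L^2L^\infty}+\|\nabla u\|_{L^2L^4}^2 .$$

Fix $N$ and a large $T$. For large $\kappa$, Lemma 5.5 applies with $\mathcal J=[0,\infty)$. The differences $\xi-z$ and $u-v$ are bounded in $L^2H^3$ and $L^2H^2$, respectively. Interpolating with (5.4), we get
$$\|\nabla(\xi-z)\|_{L^2L^\infty}+\|\nabla(u-v)\|_{L^2L^4}^2\lesssim N^{-1/4}.$$
Lemma 4.3, applied to the free waves $z$ and $v$ on each $\mathcal J_i$, together with (5.3), gives
$$\|\nabla z\|_{L^2L^\infty}+\|\nabla v\|_{L^2L^4}^2\lesssim\gamma_N(T)^{1/2}.$$
Thus $\limsup d_\kappa\lesssim N^{-1/4}+\gamma_N(T)^{1/2}$, uniformly in the data. Letting $T\to\infty$ and then $N\to\infty$ proves part 1.

### 6.2. A resonant periodic layer

*Step 1: a resonant triad.* Let $\psi$ be the eigenfunction with eigenvalue $\lambda_1$ from the proof of Lemma 4.2, for a small $r>0$. The $\psi$-problem depends analytically on $r$, and at $r=0$ its eigenvalues are simple. As $r\to0$, after a normalization,
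$$\lambda_1\to\tfrac94\pi^2,\qquad \psi'\to\sin\big(\tfrac32\pi(1+y_3)\big)\ \text{ in }C^1 .$$

Since $\lambda_1-\pi^2>r^2$, there are linearly independent vectors $k_2,k_3$ with
$$4|k_2|^2=4|k_3|^2=\lambda_1-\pi^2,\qquad |k_1|=r,\quad\text{where }k_1=-k_2-k_3 .$$
Let $\Lambda$ be the lattice dual to $\mathbb Zk_2+\mathbb Zk_3$. With $\phi=\cos(\pi y_3/2)$, define
$$
\begin{aligned}
u_1&=-\psi'\sin(k_1\cdot y_{\rm h})\,k_1/r+r\psi\cos(k_1\cdot y_{\rm h})\,\mathbf e^3,\\
u_j&=\phi\,\nabla_{\rm h}^\perp\cos(k_j\cdot y_{\rm h})\qquad(j=2,3).
\end{aligned}
$$
In this subsection the subscripts on $u$ label these three fields. They are eigenfunctions of $L$, and their frequencies satisfy $\omega_1=2\omega_2=2\omega_3$.

Only $u_1$ has a pressure or a vertical component. By (4.9), its pressure is $r\mathsf q\cos(k_1\cdot y_{\rm h})$, where
$$\mathsf q''=r^2\mathsf q,\qquad \mathsf q(0)=2\psi'(0),\qquad \mathsf q'(-1)=\psi''(-1).$$
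For $f=u_2+u_3$ we have
$$-\tfrac12\operatorname{tr}((\nabla f)^2)=\det\nabla_{\rm h}f_{\rm h}=\phi^2(k_2\times k_3)^2\cos(k_2\cdot y_{\rm h})\cos(k_3\cdot y_{\rm h}).$$
Only products of all three modes contribute to (4.10). Therefore
$$
\mathcal C\Big(\sum\alpha_ju_j\Big)=-\frac34\,\alpha_1\alpha_2\alpha_3\,r\,|\mathbb M|\,(k_2\times k_3)^2\Big(\int_{-1}^0\mathsf q\phi^2\,dy_3+\psi(0)\Big).\tag{6.1}
$$
As $r\to0$, we have $\mathsf q\to-2+\frac32\pi y_3\leq-2$ and $\psi(0)\to\frac2{3\pi}$. So the last factor in (6.1) is negative for small $r$. Fix such an $r$, and take $u^0=-(u_1+u_2+u_3)$. The data $(0,u^0)$ are admissible, and $\mathcal C(u^0)<0$.

*Step 2: the linear solution.* On $[0,1]$, with errors measured in any Sobolev norm,
$$u^{\rm l}=-\sum_je^{-\omega_j^2t/2}\cos(\omega_jt/\varepsilon)\,u_j+O(\varepsilon).$$
Let $p^{\rm l}=\mathfrak p(\xi^{\rm l}+\varepsilon u^{\rm l})$. The identity (5.11) holds for $(u^{\rm l},\dot u^{\rm l},p^{\rm l})$ up to $O(\varepsilon)$. The mean value of $\cos(\omega_1s)\cos^2(\omega_2s)$ is $1/4$. Hence (6.1) gives
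$$
\int_0^t\mathcal T(u^{\rm l},\dot u^{\rm l},p^{\rm l})\longrightarrow\frac14\,\mathcal C(u^0)\int_0^te^{-(\omega_1^2+\omega_2^2+\omega_3^2)t'/2}\,dt'<0\tag{6.2}
$$
for $0<t\leq1$.

*Step 3: the contradiction.* Suppose that $d_\kappa\to0$ along a sequence $\kappa\to\infty$. Define $\Delta$ using the triple $(u^{\rm l},\dot u^{\rm l},p^{\rm l})$. We claim that $\Delta\to0$ in $L^2(0,1)$.

For $u-u^{\rm l}$, this follows by interpolation with the bound in $L^2H^2$. Next fix $N\geq\omega_1$. Then $x=\Pi\mathcal P\xi$ satisfies $L(x-\xi^{\rm l})\to0$, and $\dot u^{\rm l}+L\xi^{\rm l}=O(\varepsilon)$. So (5.5) and (5.7) give
$$\limsup\|\dot u-\dot u^{\rm l}\|_{L^2(0,1;L^2)}\lesssim N^{-1}.$$
Since $N$ is arbitrary, this limit is zero. The pressure converges by Lemma A.2, as in (5.8). This proves the claim. By Lemma 5.4, the limit (6.2) also holds for $\mathcal T(u,\dot u,p)$.

The linear solution satisfies the identity of Lemma 5.2 with right side zero, and $\dot u^{\rm l}(0)=O(\varepsilon)$. By (4.3), $\operatorname{ess\,lim\,sup}_{t'\to0}\|\dot u(t')\|_0\lesssim\delta$. Subtract the two identities, let $t'\to0$, and integrate over $t\in(0,1)$. Since $\Delta\to0$, the energy terms cancel in the limit, and we obtain
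$$\int_0^1\!\!\int_0^t\big(a(\dot u,\dot u)-a(\dot u^{\rm l},\dot u^{\rm l})\big)=\int_0^1\!\!\int_0^t\mathcal T(u,\dot u,p)+o(1).$$
The right side has a negative limit. The integrand on the left is at least $2a(\dot u-\dot u^{\rm l},\dot u^{\rm l})$, which tends to zero in $L^1(0,1)$ by (A.3). This contradiction proves part 2. $\square$

## Appendix A. Analysis tools

**Lemma A.1.** *The following Sobolev and product inequalities hold:*
$$\|f\|_{L^6}\lesssim\|f\|_1,\qquad \|f\|_{L^3}\lesssim\|f\|_0^{1/2}\|f\|_1^{1/2},\qquad |f|_*\lesssim\|f\|_1^{1/2}\|f\|_2^{1/2},\tag{A.1}$$
$$\|fh\|_1\lesssim|f|_*\|h\|_1,\qquad \|fh\|_2\lesssim|f|_*\|h\|_2+\|f\|_2\|h\|_{L^\infty}.\tag{A.2}$$
*Integration by parts and the trace inequality give*
$$\Big|\int f\,\partial_i\varphi\Big|\lesssim\|f\|_1\|\varphi\|_0^{1/2}\|\varphi\|_1^{1/2}.\tag{A.3}$$

**Lemma A.2** (Korn's inequality and the Stokes problem; see [3, 11] for layers and [10] for containers). *We have $\|w\|_1\lesssim\|\mathbb Dw\|_0$ on $H^1_\Sigma$. Let $f,G,h\in L^2$, with $\int h=0$ in a container. Then there is a unique $(w,p)\in H^1_\Sigma\times L^2$ such that $\operatorname{div}w=h$ and*
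$$\int(\mathbb Dw-p\mathbb I+G):\nabla\varphi=(f,\varphi)\quad\text{for all }\varphi\in H^1_\Sigma .$$
*For $m=1,2,3$,*
$$\|w\|_m+\|p\|_{m-1}\lesssim\|f\|_{\max(m-2,0)}+\|G\|_{m-1}+\|h\|_{m-1}.$$

**Lemma A.3** (Ingham [13]). *If the real numbers $\omega_j$ have gaps at least $\gamma>0$, then*
$$\int_0^T\Big|\sum c_je^{i\omega_js}\Big|^2ds\lesssim(T+\gamma^{-1})\sum|c_j|^2 .$$

**Lemma A.4** (Wiener; see [18]). *If a finite complex measure $\mu$ on $\mathbb R$ has no atoms, then $T^{-1}\int_{-T}^T|\hat\mu|^2\to0$ as $T\to\infty$.*

## Appendix B. Local well-posedness

The argument is of a standard type; compare [8, 11]. We include it because $\|\eta\|_3$ is not small in our setting.

**Proposition B.1.** *There is $\delta_1>0$, depending only on $\Omega$, with the following property. For admissible data with $|\nabla\eta^0|_*\leq\delta_1$, problem (2.1) has a strong solution on an interval $[0,\tau]$. The time $\tau>0$ depends only on $\Omega$, $g$, $\kappa$ and an upper bound for $\|\eta^0\|_3+\|u^0\|_2$. Any two strong solutions with these data coincide for a short time.*

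*Proof.* Constants may depend on the quantities just listed. Let $\mathcal B$ be the set of fields $b$ on $[0,\tau]$ that vanish on $\Sigma$ and satisfy
$$b(0)=u^0,\qquad \|b\|_{L^\infty H^2}+\|b\|_{L^2H^3}+\|b_t\|_{L^2H^1}\leq R .$$
This set is nonempty for large $R$. Indeed, one can apply the Dirichlet heat flow to $u^0$, after extending it to the half-space above $\Sigma$ in the case of a layer. We shall fix $R$ first and then take $\tau$ small.

For $b\in\mathcal B$, put
$$\eta_b=\eta^0+\int_0^tb,\quad F=\mathbb I+\nabla\eta_b,\quad \mathcal A=\operatorname{cof}F,\quad G=\kappa(F-\mathcal A)+gy_3(\mathcal A-\mathbb I).$$
For small $\tau$, we have $|\nabla\eta_b|_*\leq2\delta_1$ and $\|\eta_b\|_3\leq\|\eta^0\|_3+1$. We solve the linear problem
$$(u_t,\varphi)+\int\big((\mathbb D_{\mathcal A}u-q\mathbb I)\mathcal A+G\big):\nabla\varphi=0\quad(\varphi\in H^1_\Sigma),\qquad \mathcal A:\nabla u=0,\qquad u(0)=u^0.\tag{B.1}$$

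*Step 1: the stationary problem.* Lemma A.2 remains true with $(\mathbb D_{\mathcal A}w-p\mathbb I)\mathcal A$ and $\mathcal A:\nabla w$ in place of $\mathbb Dw-p\mathbb I$ and $\operatorname{div}w$. For $m=1,2$, the perturbation has norm $O(\delta_1)$ by (A.2). For $m=3$ there is an additional lower-order term, bounded by $C\|\eta_b\|_3\|(\nabla w,p)\|_1^{1/2}\|(\nabla w,p)\|_2^{1/2}$. So the Neumann series converges once we add to the $H^3\times H^2$ norm a large multiple of the $H^2\times H^1$ norm.

*Step 2: solution of (B.1).* Let $\mathcal K=\mathcal A^{-\top}$. Since $\mathcal A:\nabla\varphi=\operatorname{div}(\mathcal A^\top\varphi)$, multiplication by $\mathcal K$ maps $V$ onto the constrained fields in $H^1_\Sigma$.

Use Galerkin approximations $u=\mathcal Kv$, with $v$ in finite-dimensional subspaces of $V$ containing $\mathcal K(0)^{-1}u^0$. Use test functions $\mathcal K\varphi$, with $\varphi$ in the same subspaces. The compatibility condition allows us to integrate the stress by parts at $t=0$. This gives $\|v_t(0)\|_0\leq C$, with $C$ independent of $R$.

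Differentiate the Galerkin equation in time and take $\varphi=v_t$. Put
$$\mathsf y=1+\|\mathcal Kv_t\|_0^2+\|v\|_1^2,\qquad m_1=R+|\nabla b|_*,\qquad m_2=\|\mathcal K_{tt}\|_0\lesssim\|b_t\|_1+\|b\|_2^2 .$$
The terms containing $\mathcal K_t$, $\mathcal A_t$ or $G_t$ are bounded by $Cm_1\mathsf y^{1/2}\|v_t\|_1+Cm_1^2\mathsf y$. The only term containing $\mathcal K_{tt}$ satisfies
$$|(\mathcal K_{tt}v,\mathcal Kv_t)|\lesssim m_2\|v\|_1\|v_t\|_0^{1/2}\|v_t\|_1^{1/2}.$$
Korn's and Young's inequalities then give
$$\mathsf y'+c\|v_t\|_1^2\leq C(m_1^2+m_2^{4/3})\,\mathsf y .$$

For fixed $R$, $m_1$ is bounded in $L^4_t$ and $m_2$ in $L^2_t$. So the time integral of the coefficient tends to zero with $\tau$. Moreover,
$$\|\mathcal K_t\|_{L^3}\lesssim\|u^0\|_2+\tau^{1/4}R,\qquad \|\mathcal K_tv\|_1\lesssim m_1\|v\|_1 .$$
Hence $u_t$ is bounded in $L^\infty L^2\cap L^2H^1$ independently of $R$, for small $\tau$.

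Passing to the limit and applying Step 1 at almost every time, we obtain a solution $(u,q)$ of (B.1) in the class of strong solutions. Its bounds are independent of $R$. Thus $b\mapsto u$ maps $\mathcal B$ into itself if $R$ is large.

*Step 3: contraction.* Constants may now depend on $R$. Put
$$[\![b]\!]=\|b\|_{L^\infty L^2}+\|b\|_{L^2H^1}+\Big\|\int_0^tb\Big\|_{L^\infty H^2}.$$
The set $\mathcal B$ is complete for this norm, by weak compactness. Take $b_1,b_2\in\mathcal B$, let $d=[\![b_1-b_2]\!]$, and denote differences by a tilde. Then
$$\|\tilde{\mathcal A}\|_{L^\infty H^1}+\|\tilde{\mathcal A}_t\|_{L^2L^2}\lesssim d,\qquad \|\tilde{\mathcal A}\|_{L^\infty L^2}\lesssim\tau^{1/2}d .$$

The pair $(\tilde u,\tilde q)$ solves (B.1) with coefficients $\mathcal A_1$, zero initial data, a stress $H$ in place of $G$, and the constraint
$$\mathcal A_1:\nabla\tilde u=h:=-\tilde{\mathcal A}:\nabla u_2 .$$
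Here $\|H\|_1+\|h\|_1\lesssim m_3d$, where $m_3=1+|\nabla u_2|_*+|q_2|_*+|\nabla b_1|_*$ is bounded in $L^4_t$.

Let $\hat\eta=\int_0^t\tilde u$ and $\hat q=\int_0^t\tilde q$. Integrate the equation and the constraint in time, and move the time derivative onto $\mathcal A_1$. The result is a stationary problem for $(\hat\eta,\hat q)$ with force $-\tilde u$. Its other data are bounded in $H^1$ by $C\int_0^tm_3(d+\|\hat\eta\|_2+\|\hat q\|_1)$. Step 1 gives
$$\sup\big(\|\hat\eta\|_2+\|\hat q\|_1\big)\lesssim\sup\|\tilde u\|_0+\tau^{3/4}d .$$

Now test the equation with $\tilde u$. We have $\|h\|_{L^\infty L^{6/5}}+\|h_t\|_{L^1L^{6/5}}\lesssim\tau^{1/2}d$. So the pressure term satisfies
$$\Big|\int_0^t(\tilde q,h)\Big|=\Big|(\hat q,h)-\int_0^t(\hat q,h_t)\Big|\lesssim\tau^{1/2}d\,\sup\|\hat q\|_1 .$$
The term containing $H$ contributes $C\tau^{1/2}d^2$ after absorption. Together these estimates give $[\![\tilde u]\!]\lesssim\tau^{1/4}d$. The case $d=0$ shows that the solution of (B.1) is unique.

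For small $\tau$ there is therefore a unique fixed point in $\mathcal B$. It satisfies $\partial_t\det F=\mathcal A:\nabla u=0$, so it solves (2.1). Any strong solution is a fixed point in such a set $\mathcal B$, for some $R$ and a small $\tau$. This proves uniqueness. $\square$
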